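\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\SPSP}{\Sigma\Pi\Sigma\Pi}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Tight bounds for reduction to depth $4$ beyond polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Tavenas~\cite{Tav13} showed that a homogeneous $n$-variate polynomial of
  degree $d$ with a circuit of size $s$ has a homogeneous depth four circuit
  of size $2^{O(\sqrt{d\log(ds)\log n})}$. Kumar and Saraf~\cite{KS14} gave a
  matching lower bound when $s$ is polynomial in $n$.

  We sharpen the reduction and determine its dependence on $s$. Over any
  commutative ring, size $2^{(1+o(1))\sqrt{d\log(sd^2)\log n}}$ suffices for
  $n\le s\le n^{o(d)}$. In characteristic zero, size
  $2^{\Omega(\sqrt{d\log s\log n})}$ is necessary for every $s$ between
  $n^{1+\varepsilon}$ and $n^d$ and every $d\le n^{2/3-\varepsilon}$, with no
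  restriction on the fan-ins. When $d=n^{o(1)}$ and
  $n^{\omega(1)}\le s\le n^{o(d)}$, the lower bound has leading constant
  $1/2$, so the new reduction is optimal up to essentially a square. Finally,
  we obtain a lower bound of the same form for depth three circuits of small
  bottom fan-in.
\end{abstract}

\section{Introduction}

Starting from the parallelization of Valiant, Skyum, Berkowitz and
Rackoff~\cite{VSBR83}, Agrawal and Vinay~\cite{AV08} proved that circuits of
subexponential size can be brought to depth four and remain of subexponential
size. Koiran~\cite{Koi12} and then Tavenas~\cite{Tav13} improved the
parameters. Tavenas' theorem turns a circuit of size $s$ and degree $d$ in $n$
variables into a depth four circuit of size $2^{O(\sqrt{d\log(ds)\log n})}$,
and it preserves homogeneity. Combined with the method of Gupta, Kamath, Kayal
and Saptharishi~\cite{GKKS16}, it gives the same bound at depth three over
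$\Q$. For bottom fan-in $t$, the top fan-in in Tavenas' proof is about
$(sd^2)^{90d/t}$. The simpler proof of Chillara, Kumar, Saptharishi and
Vinay~\cite{CKSV16} gives the power $8d/t$ of the size of the parallelized
circuit. Kumar, Oliveira and Saptharishi~\cite{KOS19} improved the reduction
for syntactically multilinear circuits of large degree.

For $s=n^{O(1)}$ the order of the exponent is known to be right. Using shifted
partial derivatives~\cite{Kay12,GKKS14,KSS14}, this was shown for bounded
bottom fan-in by Fournier, Limaye, Malod and Srinivasan~\cite{FLMS15}, and
already for formulas by Kumar and Saraf~\cite{KS13}. Following Kayal, Limaye,
Saha and Srinivasan~\cite{KLSS17}, Kumar and Saraf~\cite{KS14} removed the
restriction on the fan-in; see also~\cite{KSap16}. Recent preprints extend the
bound to homogeneous depth five~\cite{OAI26} and give lower bounds for general
circuits computing the Nisan--Wigderson polynomial~\cite{NW26}. We do not use
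these two results.

The depth four lower bounds just cited are at best of the form
$n^{\Omega(\sqrt d)}$, and they do not grow with $s$. Counting parameters
gives only $s^{\Omega(1)}$. For $s=n^{\sqrt d}$, these bounds leave the cost of
the reduction anywhere between $s^{\Omega(1)}$ and $n^{O(d^{3/4})}$. In
particular, they do not exclude that the reduction has polynomial cost at
this size and above.

In this paper we improve both sides. First, we obtain top fan-in
$(14sd^2)^{(1+o(1))d/t}$ as $d/t$ grows. This brings the constant in the
exponent of Tavenas' theorem down to $1$. The proof cuts parse trees directly
and does not balance the circuit. Second, we show that in characteristic zero
the factor $\sqrt{\log s}$ in the exponent is necessary, from
$s=n^{1+\varepsilon}$ up to $s=n^d$. In the example above, the answer is
$n^{\Theta(d^{3/4})}$. To our knowledge, this is the first lower bound that
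matches the reduction over this range of sizes. The hard polynomials are
products of polynomials with generic coefficients, so they are not explicit.
The main step is to differentiate the depth four circuit with respect to these
coefficients. Finally, Section~\ref{sec:three} treats depth three and lists
what remains open.

\section{Arithmetic Circuits}

We refer to~\cite{Tav13,Sap} for background. Logarithms are in base $2$, and
$n\ge2$. Unless a depth is specified, circuits have gates of fan-in two, and
their size is the number of gates. A multiplication is \emph{nonscalar} if
neither of its inputs computes a constant.

\begin{definition}
  A $\SPSP$ circuit is an expression
  \[
    f=\sum_{i=1}^{R}\prod_{l}Q_{i,l},
  \]
  where each $Q_{i,l}$ is a linear combination of monomials. Monomials and
  factors may be shared. The number $R$ is the top fan-in. The circuit is
  homogeneous if all the $Q_{i,l}$ are homogeneous and all the products have
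  the same degree. It is a $\Sigma\Pi^{[a]}\Sigma\Pi^{[t]}$ circuit if each
  product has at most $a$ factors and each monomial has degree at most $t$.
\end{definition}

For circuits of bounded depth, our upper bounds count all the wires, with the
constants given as inputs. Our lower bounds count only the gates, and allow
free scalars on the wires. Both therefore hold under any of the usual
conventions.

We use homogenization in the following form. A \emph{normal circuit} consists
of \emph{atoms} and \emph{slots}, each with a positive formal degree. A slot of
degree $i$ is a linear combination of the atoms of degree $i$. An atom is
either a variable, of degree $1$, or a \emph{gate}, which is the product of a
left slot and a right slot. The degree of a gate is the sum of the degrees of
its two slots.

\begin{lemma}\label{lem:normal}
  Let $f$ have degree at most $d$ and be computed with at most $s$ nonscalar
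  multiplications. There is a normal circuit with at most $sd^2/2$ gates and
  $sd^2+d$ slots in which the homogeneous parts $f^{(1)},\dots,f^{(d)}$ are
  slots.
\end{lemma}

\begin{proof}
  Let $P_r=U_rV_r$ be the nonscalar products, in order. Each of $U_r$, $V_r$
  and $f$ is a linear combination of $1$, the variables and earlier products.
  For $i,j\ge1$ with $i+j\le d$, create a gate $U_r^{(i)}V_r^{(j)}$ of degree
  $i+j$. For $1\le h\le d$ we have
  \[
    P_r^{(h)}=U_r^{(0)}V_r^{(h)}+U_r^{(h)}V_r^{(0)}
    +\sum_{i=1}^{h-1}U_r^{(i)}V_r^{(h-i)} .
  \]
  By induction on $r$, the polynomials $U_r^{(h)}$, $V_r^{(h)}$ and
  $P_r^{(h)}$ are linear combinations of atoms of degree $h$. So is $f^{(h)}$.
  \qed
\end{proof}

As in~\cite{MP08,Tav13}, we expand a circuit into parse trees.

\begin{definition}
  A \emph{parse tree} at a slot $\lambda$ has a root labelled by an atom $v$
  of the same degree as $\lambda$. The \emph{weight} of the root is the
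  coefficient of $v$ in $\lambda$. If $v$ is a gate, the root has a left and a
  right subtree, which are parse trees at the two slots of $v$.

  A \emph{piece} is defined in the same way, except that the expansion may
  stop at some nodes labelled by gates, possibly at the root. These nodes are
  its \emph{holes}. We reserve the word \emph{leaf} for nodes labelled by
  variables. The \emph{value} of a parse tree or of a piece is the product of
  the weights of all its nodes and of the variables at its leaves.
\end{definition}

By distributivity, a slot computes the sum of the values of its parse trees.
Let $Q[\lambda;v_1,\dots,v_h]$ be the sum of the values of the pieces at
$\lambda$ whose holes are labelled $v_1,\dots,v_h$ from left to right. Each of
these pieces has $\deg\lambda-\sum_i\deg v_i$ leaves, so this polynomial is
homogeneous of that degree. It is a version with several holes of the gate
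quotients of~\cite{VSBR83}.

\section{Upper and lower bounds}

The first theorem sharpens Theorem~1 of~\cite{Tav13}. It holds over any
commutative ring.

\begin{theorem}\label{thm:upper}
  Let $f$ be an $n$-variate polynomial of degree at most $d$ computed with at
  most $s$ nonscalar multiplications, where $n\le s\le n^d$. Put
  \[
    \sigma=14sd^2,\qquad
    \alpha=\sqrt{d\,\frac{\log n}{\log\sigma}},\qquad
    \beta=\sqrt{d\,\frac{\log\sigma}{\log n}} .
  \]
  Then $f$ has a $\Sigma\Pi^{[O(\alpha)]}\Sigma\Pi^{[\beta]}$ circuit of size
  \[
    2^{\left(1+O(\alpha^{-1/2})\right)\sqrt{d\log\sigma\log n}} .
  \]
  This circuit is homogeneous if $f$ is.
\end{theorem}

The second theorem is a converse. We write $s=n^k$ with $k$ real, so that
$2^{\sqrt{d\log s\log n}}=n^{\sqrt{dk}}$.

\begin{theorem}\label{thm:lower}
  Fix $0<\varepsilon<1$ and let $n$ be large enough. Let $s=n^k$ with
  $1+\varepsilon\le k\le d$ and $d\sqrt{d/k}\le n^{1-\varepsilon}$. There is a
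  homogeneous $F\in\mathbb{Z}[x_1,\dots,x_n]$ of degree at most $d$, with a
  circuit of size at most $s$, such that every homogeneous $\SPSP$ circuit for
  $F$ over a field of characteristic zero has size at least
  \[
    2^{\frac{\varepsilon}{30}\sqrt{d\log s\log n}} .
  \]
  If moreover $d=n^{o(1)}$, $k\to\infty$ and $k=o(d)$, then $\varepsilon/30$
  can be replaced by $1/2-o(1)$.
\end{theorem}

Fix a field of characteristic zero. Let $D(n,d,s)$ be the least $S$ such that
every homogeneous $n$-variate polynomial of degree at most $d$ with a circuit
of size at most $s$ has a homogeneous $\SPSP$ circuit of size at most $S$. The
two theorems give the following.

\begin{corollary}\label{cor:theta}
  For fixed $\varepsilon>0$, $d\le n^{2/3-\varepsilon}$ and
  $n^{1+\varepsilon}\le s\le n^d$,
  \[
    D(n,d,s)=2^{\Theta\left(\sqrt{d\log s\log n}\right)} .
  \]
  If $d=n^{o(1)}$ and $n^{\omega(1)}\le s\le n^{o(d)}$, then
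  \[
    \frac12-o(1)\le\frac{\log D(n,d,s)}{\sqrt{d\log s\log n}}\le1+o(1).
  \]
\end{corollary}

Homogeneity cannot be dropped from the lower bound, because the method
of~\cite{GKKS16} gives non-homogeneous depth four circuits of size
$(sd)^{O(d^{1/3})}$ (see~\cite{Sap}).

For bounded bottom fan-in, as in the reduction itself, we can allow larger
degrees.

\begin{theorem}\label{thm:top}
  Fix $0<\varepsilon<1$ and let $n$ be large enough. Let $s=n^k\ge(nd)^2$, and
  let $t$ be an integer with $k\le t\le d/4$ and $dk/t\le n^{1-\varepsilon}$.
  There is a homogeneous $f\in\mathbb{Z}[x_1,\dots,x_n]$ of degree at most $d$,
  with a circuit of size at most $s$, such that every homogeneous
  $\SPSP^{[t]}$ circuit for $f$ in characteristic zero has top fan-in at least
  $s^{\varepsilon d/(100t)}$.
\end{theorem}

This matches the upper bound $s^{O(d/t)}$. For $t<k$, the quantity $s^{d/t}$
exceeds the number of monomials. For $t$ of order $\beta$, the theorem applies
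as long as $dk\le n^{2-\Omega(1)}$.

\section{Useful propositions}

Theorem~\ref{thm:upper} comes from the next decomposition. The parameter $q$
serves to keep the number of distinct factors small.

\begin{proposition}\label{prop:cut}
  Let $f$ have degree at most $d$ and be computed with at most $s\ge1$
  nonscalar multiplications. Let $t,q\ge1$ be integers, and put
  \[
    \sigma=14sd^2,\qquad a=\Bigl(1+\frac1q\Bigr)\frac{d}{t+1}.
  \]
  For $1\le i\le d$, the part $f^{(i)}$ has a homogeneous
  $\Sigma\Pi^{[2a+1]}\Sigma\Pi^{[t]}$ circuit of top fan-in at most
  $2\sigma^a$. Together, these circuits use at most $\sigma^{q+1}$ distinct
  factors.
\end{proposition}

We now define the hard polynomials. Fix integers $b,g,e\ge1$ and $w\ge8$, and
put $t=ge$. Over a field $K$, we consider two graded algebras $B$, each with a
distinguished element $L$ of degree one:
\begin{itemize}
\item[(P)] $B=K[y]$ and $L=y$;
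\item[(S)] $B=K[y_1,\dots,y_m]/(y_1^2,\dots,y_m^2)$ and $L=y_1+\dots+y_m$,
  where $m=32e^2$.
\end{itemize}
Let $A$ be the tensor product of copies of $B$ indexed by
$(j,r,i)\in[b]\times[2g]\times[w]$, and let $L_{j,r,i}$ be the corresponding
copy of $L$. So $A$ is a polynomial ring in case (P), and a polynomial ring
modulo the squares of the variables in case (S). For a family of scalars
$c=(c_{j,u})$, define the polynomial
\begin{equation}\label{eq:fc}
  f_c=\prod_{j=1}^{b}\Biggl(\,\sum_{u\in[w]^{2g}}c_{j,u}
  \prod_{r=1}^{2g}L_{j,r,u_r}^{\,e}\Biggr).
\end{equation}
It is homogeneous of degree $2bt$.

\begin{proposition}\label{prop:product}
  In each of the cases (P) and (S), there is a family $c$ of integers with the
  following property. Let $K$ have characteristic zero, and suppose that
  \begin{equation}\label{eq:dec}
    f_c=\sum_{i=1}^{R}\prod_l Q_{i,l}\qquad\text{in }A,
  \end{equation}
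  where the $Q_{i,l}$ are homogeneous, with degrees in $\{1,\dots,t\}$ that add
  up to $2bt$ in each product. Then $R\ge(w/128)^{bg}$.
\end{proposition}

Splitting each factor of~\eqref{eq:fc} in the middle gives $R=w^{bg}$, so the
proposition is nearly exact for large $w$.

Its proof compares the sizes of two ideals, as in the method of shifted partial
derivatives~\cite{Kay12,GKKS14}. It is convenient to weigh all the degrees at
once. Put $\theta=(2/w)^{1/e}<1$. For a homogeneous ideal $I$ in a tensor power
$A'$ of $B$, define its \emph{density} by
\[
  \mu(I)=\frac{\sum_i\theta^i\dim I_i}{\sum_i\theta^i\dim A'_i},
\]
where the subscript denotes the part of degree $i$. Both series converge.

\begin{lemma}\label{lem:density}
  The density is monotone and $\mu(I+J)\le\mu(I)+\mu(J)$. An ideal generated by
  one homogeneous element of degree $h$ has density at most $\theta^h$. For
  homogeneous ideals $I\subseteq A'$ and $J\subseteq A''$, we have in
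  $A'\otimes A''$
  \begin{align*}
    \mu(I\otimes J)&=\mu(I)\mu(J),\\
    1-\mu(I\otimes A''+A'\otimes J)&=(1-\mu(I))(1-\mu(J)).
  \end{align*}
\end{lemma}

\begin{proof}
  Monotonicity and subadditivity hold in each degree. If $P$ has degree $h$,
  then $\dim (P)_i\le\dim A'_{i-h}$. The two identities hold because Hilbert
  series multiply under tensor products. For the second one, note that the
  quotient algebra is $(A'/I)\otimes(A''/J)$. \qed
\end{proof}

\begin{lemma}\label{lem:power}
  In characteristic zero, the ideal $(L^e)$ of $B$ has density at least $1/w$.
\end{lemma}

\begin{proof}
  In case (P) the density is $\theta^e=2/w$.

  In case (S) we use a classical argument (see~\cite{Pro82}). Let $U$ be the
  matrix of multiplication by $L$ in the monomial basis. It adds a variable to
  a monomial in all possible ways, and $U^{\mathsf T}$ removes one in all
  possible ways. So $U^{\mathsf T}U-UU^{\mathsf T}$ acts on $B_i$ as the scalar
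  $m-2i$. Over the reals, this gives $\|Uv\|^2\ge(m-2i)\|v\|^2$ for $v\in B_i$.
  As $U$ has integer entries, it is injective on $B_i$ for $i<m/2$ over every
  field of characteristic zero. Hence multiplication by $L^e$ is injective on
  $B_i$ for $i\le m/2-e$, and
  \[
    \mu\bigl((L^e)\bigr)\ge
    \theta^e\sum_{i\le m/2-e}\binom mi\frac{\theta^i}{(1+\theta)^m}
    =\frac2w\Pr[X\le m/2-e],
  \]
  where $X$ is binomial with parameters $m$ and $\theta/(1+\theta)$. By
  convexity, $\theta\le4^{-1/e}\le1-\frac3{4e}$. Therefore
  \[
    \frac m2-\mathbb{E}X=\frac{m(1-\theta)}{2(1+\theta)}\ge\frac{3m}{16e}=6e .
  \]
  The variance of $X$ is at most $m/4=8e^2$. Chebyshev's inequality gives
  $\Pr[X>m/2-e]\le8/25<1/2$. \qed
\end{proof}

\section{Proof of Proposition~\ref{prop:cut}}

We cut each parse tree by the usual greedy partition of a tree, and group
together the trees that are cut in the same way. The cuts are made at
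multiplication gates. In this way a single gate label separates three pieces,
and about $d/t$ labels are enough.

Take the normal circuit of Lemma~\ref{lem:normal} and a parse tree $T$ at the
slot $f^{(i)}$. Going upwards, we give each node a pair of integers and we mark
some nodes. A leaf receives $(1,0)$. At any other node, let $(r,h)$ be the sum
of the pairs of its two children.
\begin{itemize}
\item If $r\le t$ and $h\le q$, the node receives $(r,h)$.
\item Otherwise the node is marked and receives $(0,1)$.
\end{itemize}
Every pair received is at most $(t,q)$ in both coordinates.

Let $p$ be the number of marked nodes. Each marked node is the nearest marked
proper ancestor of at least $t+1$ leaves, or of at least $q+1$ marked nodes.
Hence
\[
  p\le\frac d{t+1}+\frac p{q+1},
\]
that is, $p\le a$.

The marked nodes cut $T$ into $2p+1$ pieces: one at $f^{(i)}$, and one at each
slot of each marked node. A marked node is a hole of the piece above it. The
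value of $T$ is the product of the values of the pieces. The pair received by
the root of a piece consists of its number of leaves and its number of holes.
So each piece has at most $t$ leaves and at most $q$ holes.

The \emph{skeleton} of $T$ consists of the marked nodes with their labels,
together with the ordered list of the holes of each piece. It specifies a slot
$\lambda$ and labels $v_1,\dots,v_h$ for each piece. We claim that the values
of all the parse trees with the same skeleton as $T$ add up to the product of
the $2p+1$ corresponding polynomials $Q[\lambda;v_1,\dots,v_h]$.

A parse tree with this skeleton determines its pieces and is determined by
them. It remains to check that every choice of pieces occurs. So replace each
piece of $T$ by any piece with the same slot and the same list of hole labels.
This gives a parse tree $T'$. Each new piece has as many leaves and holes as
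the old one, since the number of leaves is fixed by the degrees.

We follow the marking of $T'$ upwards, piece by piece. Suppose that the holes
of a piece have been marked. At any other internal node of this piece, the sum
$(r,h)$ counts the leaves and the holes of the piece that lie below the node.
It is thus at most $(t,q)$, and the node is not marked. The root of the piece
then receives the same pair as in $T$. Consequently, at a node of the skeleton
the sum $(r,h)$ is the same as in $T$, and this node is marked. So $T'$ is cut
into exactly the chosen pieces, which proves the claim.

Thus $f^{(i)}$ is a sum, indexed by the skeletons that occur, of products of at
most $2a+1$ homogeneous factors of degree at most $t$. The degrees in each
product add up to $i$.

To count the skeletons, write each marked node recursively as $(x\,|\,y)$,
where $x$ and $y$ are the words for the lists of holes of its left and right
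pieces. A skeleton with $p$ nodes is then given by a word of length $3p$ over
three symbols and by $p$ labels. There are at most
$(27sd^2/2)^p\le\sigma^p$ such skeletons, and the sum over $p\le a$ is at most
$2\sigma^a$. Finally, there are at most $\sigma$ slots and at most
$(1+sd^2/2)^q\le\sigma^q$ lists of at most $q$ gates. This bounds the number of
distinct factors. \qed

\section{Proof of Proposition~\ref{prop:product}}

A derivative of order $b$ of a product modifies at most $b$ of its factors.
Shifted partial derivatives use this fact for derivatives in the variables, of
which there are at most $n^b$. The same fact holds for derivatives in the
coefficients $c$, and there can be nearly $s^b$ of these. They make sense
because a decomposition of the generic $f_c$ can be taken algebraic in $c$. For
$b=1$ this is the tangent space computation of Terracini's lemma. Products of
polynomials in disjoint variables were also the hard instances in~\cite{KS13}.

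\paragraph{Generic coefficients.}
Let the $c_{j,u}$ be indeterminates, and let $K$ be the algebraic closure of
$\Q(c)$. Suppose that~\eqref{eq:dec} holds over $K$.

As long as two factors of a product have total degree at most $t$, we merge
them. Afterwards any two factors of a product have total degree more than $t$,
so each product has fewer than $4b$ factors. Let $J$ be the ideal generated by
all the subproducts $\prod_{l\in H}Q_{i,l}$ of degree at least $bt$. There are
at most $16^bR$ of them. By Lemma~\ref{lem:density},
\begin{equation}\label{eq:J}
  \mu(J)\le16^bR\,\theta^{bt}=16^bR\,(2/w)^{bg}.
\end{equation}

The extension $K/\Q(c)$ is algebraic and separable, so each derivation
$\partial/\partial c_{j,u}$ extends to $K$. Acting on coefficients, it defines
a derivation of $A$ which vanishes on the variables. Choose
$u^1,\dots,u^b\in[w]^{2g}$, and apply the $b$ derivations
$\partial/\partial c_{j,u^j}$ to~\eqref{eq:dec}. The left side becomes
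\begin{equation}\label{eq:gen}
  \prod_{j=1}^b\prod_{r=1}^{2g}L_{j,r,u^j_r}^{\,e}.
\end{equation}
Expand the right side by the Leibniz rule. In each resulting term, at most $b$
factors have been differentiated, and their total degree is at most $bt$. The
other factors form a subproduct of degree at least $bt$.
Hence~\eqref{eq:gen} belongs to $J$.

As $u^1,\dots,u^b$ vary, the elements~\eqref{eq:gen} generate the ideal
\[
  E=\prod_{j=1}^b\prod_{r=1}^{2g}
  \bigl(L_{j,r,1}^{\,e},\dots,L_{j,r,w}^{\,e}\bigr).
\]
So $E\subseteq J$. The $L_{j,r,i}$ lie in distinct tensor factors of $A$, and
Lemmas~\ref{lem:density} and~\ref{lem:power} give
\[
  \mu(E)\ge\bigl(1-(1-1/w)^w\bigr)^{2bg}\ge4^{-bg}.
\]
Comparing with~\eqref{eq:J}, we get $R\ge16^{-b}(w/8)^{bg}\ge(w/128)^{bg}$.

\paragraph{Integer coefficients.}
There are finitely many ways to choose $R<(w/128)^{bg}$ and the degrees of the
$Q_{i,l}$. For each choice, \eqref{eq:dec} is a finite system of polynomial
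equations over $\Q$, in $c$ and in the coefficients $z$ of the $Q_{i,l}$. We
have just shown that it has no solution $z$ over the algebraic closure of
$\Q(c)$. By the Nullstellensatz, the equations generate the unit ideal of
$\Q(c)[z]$. Clearing denominators, we find a nonzero polynomial
$\Delta\in\Q[c]$ in the ideal that they generate in $\Q[c,z]$.

Choose an integer point $c$ at which none of these finitely many polynomials
$\Delta$ vanishes. At this point, none of the systems has a solution in any
field containing $\Q$. \qed

\section{Proofs of Theorems~\ref{thm:upper}, \ref{thm:lower}
  and~\ref{thm:top}}

\begin{proof}[of Theorem~\ref{thm:upper}]
  Put $\Lambda=\sqrt{d\log\sigma\log n}$, so that
  $\sigma^\alpha=n^\beta=2^\Lambda$. From $n\le s\le n^d$ we get
  $\Omega(1)\le\alpha\le\sqrt d$ and $1\le\beta\le O(d)$. Apply
  Proposition~\ref{prop:cut} with $t=\lfloor\beta\rfloor$ and
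  $q=\lceil\sqrt\alpha\rceil$. As $\alpha\beta=d$, we have
  $a\le\alpha+\sqrt\alpha$.

  Compute each distinct factor once, as a sum of at most $n^t$ monomials, and
  add up the homogeneous parts and the constant term. The number of wires is
  \[
    O\bigl(d(a+1)\sigma^a+t\,\sigma^{q+1}n^t\bigr)
    \le2^\Lambda\sigma^{\sqrt\alpha+O(1)} .
  \]
  Since $\log\sigma=\Lambda/\alpha$, this is the stated bound. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:top}]
  Take $f=f_c$ in case (P), with
  \[
    w=\lfloor n^{\varepsilon/2}\rfloor,\qquad g=\lfloor k/2\rfloor,\qquad
    e=\lceil t/g\rceil,\qquad b=\lfloor d/(4t)\rfloor .
  \]
  Here $k\ge2$, so $g\ge k/4$. Also $b\ge d/(8t)$ and $t\le ge\le2t$. The
  degree is $2bge\le d$, and the number of variables is
  $2bgw\le(dk/t)w\le n$. As $w^{2g}\le\sqrt s$, formula~\eqref{eq:fc} gives a
  circuit of size $O(n+d\sqrt s)$. This is at most $s$ for large $n$, because
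  $\sqrt s\ge nd$.

  A circuit of bottom fan-in $t$ has bottom fan-in at most $ge$. By
  Proposition~\ref{prop:product}, its top fan-in is at least
  $(w/128)^{bg}\ge n^{\varepsilon bg/3}\ge n^{\varepsilon dk/(96t)}$. \qed
\end{proof}

To remove the bound on the bottom fan-in, we combine a random restriction with
reduction modulo squares, following~\cite{KLSS17,KS14}. As in~\cite{KSap15},
we protect the polynomial from the restriction by replacing each variable with
a sum of new variables.

Take $f_c$ in case (S), with $c$ given by Proposition~\ref{prop:product}, and
view it as a polynomial. It has degree $d_0=2bt$, where $t=ge$, and it has
$\nu=32d_0we$ variables, which we rename $y_1,\dots,y_\nu$. Suppose that
$\nu\le n$, and let $M=\lfloor n/\nu\rfloor$. Define $F$ by substituting
$x_{i,1}+\dots+x_{i,M}$ for each $y_i$.

\begin{lemma}\label{lem:restrict}
  The polynomial $F$ has a circuit of size $O(n+d_0w^{2g})$. In characteristic
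  zero, every homogeneous $\SPSP$ circuit for $F$ has at least
  $\min\{M^{t+1},(w/128)^{bg}\}$ gates.
\end{lemma}

\begin{proof}
  The linear forms in~\eqref{eq:fc} cost $O(n)$ gates, their powers cost
  $O(d_0w)$, and the rest costs $O(bgw^{2g})$.

  Consider a homogeneous $\SPSP$ circuit for $F$ with $S<M^{t+1}$ gates.
  Independently for each $i$, choose one of the variables
  $x_{i,1},\dots,x_{i,M}$ uniformly at random and rename it $y_i$. Set all the
  other variables to zero. This always turns $F$ into $f_c$. A monomial with
  more than $t$ distinct variables survives with probability at most
  $M^{-(t+1)}$. The circuit has at most $S$ bottom monomials, so for some
  choice every surviving one has at most $t$ distinct variables.

  Fix this choice and map the circuit to $A$. Each surviving monomial of degree
  more than $t$ is divisible by a square, so it vanishes. By homogeneity, every
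  factor of degree more than $t$ vanishes. We discard the products that contain
  such a factor and absorb the constant factors into the others. What remains
  is an expression~\eqref{eq:dec} with $R\le S$. Hence $S\ge(w/128)^{bg}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
  Note that $2\le d\le n^{1-\varepsilon}$ and $s\ge n^{1+\varepsilon}$. So for
  large $n$, the circuit of Lemma~\ref{lem:restrict} has size at most $s$
  whenever $d_0\le d$ and $w^{2g}\le n^{k-1}$.

  For the first assertion, take
  \[
    w=\lfloor n^{\varepsilon/4}\rfloor,\qquad
    g=\max\{1,\lfloor k/2\rfloor\},\qquad
    b=e=\bigl\lfloor\sqrt{d/(2g)}\bigr\rfloor .
  \]
  Then $k/4\le g\le k$ and $2g\le d$. It follows that $b\ge1$, that $d_0\le d$
  and that
  \[
    t=bg\ge\tfrac12\sqrt{dg/2}\ge\sqrt{dk}/6 .
  \]
  We have $w^{2g}\le n^{\varepsilon k/2}\le n^{k-1}$, because
  $(1+\varepsilon)(1-\varepsilon/2)\ge1$. Moreover,
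  \[
    \nu\le32\,d\sqrt{2d/k}\;n^{\varepsilon/4}\le46\,n^{1-3\varepsilon/4}.
  \]
  For large $n$ we thus have $M\ge n^{\varepsilon/2}$ and
  $w/128\ge n^{\varepsilon/5}$. Lemma~\ref{lem:restrict} gives the lower bound
  $n^{\varepsilon t/5}\ge n^{\varepsilon\sqrt{dk}/30}$.

  For the second assertion, let $\eta=\max\{(k/d)^{1/4},(\log n)^{-1/2}\}$.
  Then $\eta\to0$, while $n^\eta\to\infty$ and $\eta\sqrt{d/k}\to\infty$. Take
  \[
    w=\lfloor n^\eta\rfloor,\qquad
    g=\Bigl\lfloor\frac{k-1}{2\eta}\Bigr\rfloor,\qquad
    b=\bigl\lfloor\sqrt{d/k}\bigr\rfloor,\qquad
    e=\Bigl\lfloor\frac d{2bg}\Bigr\rfloor .
  \]
  Again $d_0\le d$ and $w^{2g}\le n^{k-1}$. We have $g\sim k/(2\eta)$,
  $b\sim\sqrt{d/k}$ and $e\sim\eta\sqrt{d/k}$. Hence $t=ge$ and $\eta bg$ are
  both asymptotic to $\sqrt{dk}/2$. Since $\nu\le32d^2w=n^{o(1)}$, we have
  $M=n^{1-o(1)}$. Also $w/128=n^{(1-o(1))\eta}$. Both terms of the minimum in
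  Lemma~\ref{lem:restrict} are therefore $n^{(1/2-o(1))\sqrt{dk}}$. \qed
\end{proof}

\begin{remark}
  If $s$ counts only nonscalar multiplications, as in Theorem~\ref{thm:upper},
  the constant $1/2$ improves to $1/\sqrt2$. Indeed, each factor
  of~\eqref{eq:fc} is a bilinear form in two lists of $w^g$ products, so $F$
  needs only $O(d_0w^g)$ nonscalar multiplications. In the last paragraph of
  the proof we can then take $g=\lfloor(k-1)/\eta\rfloor$ and
  $b=\lfloor\sqrt{d/(2k)}\rfloor$. Both $t$ and $\eta bg$ become asymptotic to
  $\sqrt{dk/2}$.
\end{remark}

\section{A lower bound for depth three}\label{sec:three}

Over $\mathbb{C}$, each affine form produced by the reduction to depth
three~\cite{GKKS16,Tav13} involves only the variables of one bottom monomial,
and so at most $d$ variables. Kayal and Saha~\cite{KaS16} proved
$n^{\Omega(\sqrt d)}$ lower bounds for depth three circuits of small bottom
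fan-in. Their way of passing to homogeneous circuits, which goes back
to~\cite{SW01}, also applies to our polynomial.

\begin{theorem}
  Under the hypotheses of the first assertion of Theorem~\ref{thm:lower}, let
  $F$ be the polynomial constructed for it. In characteristic zero, every
  $\Sigma\Pi\Sigma$ circuit for $F$, homogeneous or not, whose affine forms
  involve at most $n^{\varepsilon/4}$ variables each has size
  $2^{\Omega(\sqrt{d\log s\log n})}$.
\end{theorem}

\begin{proof}
  Let $S$ be the number of gates. We may assume $S<n^{\varepsilon t/5}$. Under
  the restriction of Lemma~\ref{lem:restrict}, a given form keeps more than $t$
  variables with probability at most
  $(n^{\varepsilon/4}/M)^{t+1}\le n^{-\varepsilon t/4}$. So we can fix a
  restriction under which every form keeps at most $t$ variables.

  Each product gate now computes a scalar multiple of
  $\ell'_1\cdots\ell'_r\prod_j(1+\ell_j)$, where the $\ell'_i$ and $\ell_j$ are
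  homogeneous linear forms and $\ell_j^{t+1}=0$ in $A$. In $A$ we have
  \[
    \prod_j(1+\ell_j)=\exp(P_1+\dots+P_t),\qquad
    P_h=\frac{(-1)^{h-1}}{h}\sum_j\ell_j^h .
  \]
  The part of degree $d_0$ of the gate is thus a sum of products of homogeneous
  factors of degree at most $t$, with at most one product for each partition of
  the integer $d_0-r$. There are at most $\exp(3\sqrt d)$ such partitions.
  Proposition~\ref{prop:product} gives
  $S\exp(3\sqrt d)\ge n^{\varepsilon t/5}$, and $t\ge\sqrt{dk}/6$. \qed
\end{proof}

Take $\varepsilon=1/2$. For $d\le n^{1/8}$ and $n^{3/2}\le s\le n^d$, we see
that the exponent of the depth three bound of~\cite{Tav13} has the optimal
order among complex circuits of bottom fan-in at most $n^{1/8}$.

We have not found the exact leading constant in Corollary~\ref{cor:theta}. A
better lower bound would need other polynomials, since
Proposition~\ref{prop:product} is nearly exact. Our lower bounds also leave out
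two cases. In positive characteristic, derivations need not extend to the
algebraic closure. For degrees above $n^{2/3}$ and small $s$, the algebra of
case (S) needs more than $n$ variables, so we only cover bounded bottom fan-in.

\begin{question}
  Is $\log D(n,d,s)=(1-o(1))\sqrt{d\log s\log n}$ when $d=n^{o(1)}$ and
  $n^{\omega(1)}\le s\le n^{o(d)}$? Does the first estimate of
  Corollary~\ref{cor:theta} hold over every field and for all
  $d\le n^{1-\varepsilon}$?
\end{question}

\end{document}
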